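\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,mathrsfs}
\usepackage[all,cmtip]{xy}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{coro}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{remark}[definition]{Remark}
\newcommand{\Z}{\widetilde{\mathbb{Z}}}
\newcommand{\DM}{\widetilde{DM}^{eff,-}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sU}{\mathscr{U}}

\begin{document}
\title[A Short Proof of the Quaternionic Projective Bundle Theorem]{A Short Proof of the Quaternionic Projective Bundle Theorem in MW-Motivic Cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of N. Yang's quaternionic projective bundle theorem for effective MW-motives over a smooth base. We filter \(HP^n\) by open subsets and check in coordinates that the \(j\)-th power of the Euler class identifies the \(j\)-th graded piece with \(\widetilde{\mathbb{Z}}(2j)[4j]\). Beyond the definitions in the statement, the proof needs only the Zariski Mayer--Vietoris sequence and homotopy invariance.
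\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
Fix an infinite perfect field \(k\) with \(\mathrm{char}(k)\neq 2\) and write \(pt\) for its spectrum.

This paper concerns one of the first computations in the theory of MW-motives of B. Calm\`es, F. D\'eglise and J. Fasel. Its model is the following theorem on Voevodsky's motives (see \cite[Theorem 15.12]{MVW}).

\begin{proposition}
For a vector bundle \(\sE\) of rank \(n+1\) on a smooth \(k\)-scheme \(X\), the powers of \(c_1(O(1))\) induce a decomposition
\[\mathbb{Z}_{pt}(\mathbb{P}(\sE))\cong\oplus_{i=0}^{n}\mathbb{Z}_{pt}(X)(i)[2i]\]
in \(DM^{eff,-}(pt)\).
\end{proposition}

This formula fails for MW-motives. There is, however, a symplectic substitute. I. Panin and C. Walter \cite{PW} introduced quaternionic projective bundles and computed their cohomology in every \(Sp\)-oriented theory. N. Yang \cite[Theorem 1.2]{Y1} lifted that computation to effective MW-motives. Our purpose is to give a simpler proof of Yang's result (see Theorem \ref{main}).

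\begin{theorem}\label{intro}
Suppose that \(S\in Sm/k\), that \(X\in Sm/S\) and that \((\sE,m)\) is a symplectic bundle on \(X\) of rank \(2n+2\). Then
\[\xymatrixcolsep{6pc}\xymatrix{\Z_S(HGr_X(\sE))\ar[r]^-{\pi\boxtimes p_1(\sU^{\vee})^i}&\oplus_{i=0}^{n}\Z_S(X)(2i)[4i]}\]
is invertible in \(\DM(S)\), and it is natural in \(X\).
\end{theorem}

Here \(\pi:HGr_X(\sE)\longrightarrow X\) is the scheme of nondegenerate planes in \(\sE\), \(\sU\) is its tautological bundle (Definition \ref{HGr}) and \(p_1\) is the first Pontryagin class (Definition \ref{euler}). The fibre of \(\pi\) is denoted by \(HP^n\).

The proof in \cite{Y1} takes the cohomological theorem \cite[Theorem 8.1]{PW} as an input and deduces an abstract splitting of the motive of \(HP^n\). It then matches this splitting with the powers of \(p_1\), using the cancellation theorem and the comparison with Chow--Witt groups. The most direct earlier argument that we know is that of Panin and Walter themselves. They show that a closed subscheme \(N^+\subseteq HP^n\) is a vector bundle over \(HP^{n-1}\), identify its normal bundle, and prove that its complement has the cohomology of a point. They then construct a direct image along \(N^+\subseteq HP^n\) and prove a formula expressing restriction followed by direct image as multiplication by the Euler class.

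We keep only one ingredient of that argument: the complement of \(N^+\) is the base of an \(\A^1\)-bundle with total space \(\A^{4n+1}\). Our observation is that this bundle already computes the powers of the Euler class. Indeed, \(\sU^{\vee}\) has sections \(s_0,\ldots,s_n\) without common zero, and each open set \(\{s_j\neq0\}\) carries such a copy of \(\A^{4n+1}\). On this affine space \(\sU^{\vee}\) is trivial and \emph{the other sections are pairs of coordinates}. So the product of the Euler classes supported on the zeros of \(s_0,\ldots,s_{j-1}\) becomes the standard generator of \(\A^{2j}/(\A^{2j}\setminus0)\), and the theorem follows. Normal bundles, purity, direct images and the comparison with \(HP^{n-1}\) all drop out. Once \(p_1\) is defined, neither cancellation nor the computation of any cohomology group is needed.

The tools are not new. The filtration and the \(\A^1\)-bundle are those of \cite[Theorems 3.1 and 3.4]{PW}; we reprove what we use. Multiplying classes supported on transversal subspaces is a classical way to compute the cohomology ring of a projective space \cite[\S 3.2]{H}. D\'eglise \cite[\S 3.1]{D} uses products with supports, and the same Mayer--Vietoris reduction as ours, for ordinary projective bundles. For Euler classes with support in general, see \cite{DJK}. The Gysin triangle of \cite{Y1} is a separate result, which we neither use nor reprove.

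Section \ref{motives} collects formal properties of \(\DM(S)\). Section \ref{geometry} contains the one geometric statement that we need, and Section \ref{orientation} recalls Euler classes. Theorem \ref{intro} is proved in Section \ref{proof}.

\textbf{Conventions. }
\begin{enumerate}
\item \(Sm/S\) is the category of smooth separated \(S\)-schemes of finite type. We fix \(S\in Sm/k\). Products and tensor products without a subscript are taken over \(S\).
\item A morphism of schemes and the map it induces on motives are denoted by the same letter.
\item An \(\A^r\)-bundle is a morphism which, Zariski locally on its target, is isomorphic to a projection \(\A^r_W\longrightarrow W\).
\end{enumerate}

\section{MW-motives over a smooth base}\label{motives}
Everything in this section is standard.

\subsection{The category of motives}
For \(X\in Sm/S\), let \(\Z_S(X)\) be the Nisnevich sheaf with MW-transfers associated with \(X\), and put \(\Z_S=\Z_S(S)\). The category \(\DM(S)\) is the localization of the bounded above derived category of sheaves with MW-transfers at the projections \(\Z_S(\A^1_X)\longrightarrow\Z_S(X)\). The object \(\Z_S(1)[1]\) is the reduced motive of \((\mathbb{G}_m,1)\), and \(K(i)=K\otimes\Z_S(1)^{\otimes i}\). We quote the following from the construction of this category.

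\begin{proposition}\label{basic}
\begin{enumerate}
\item Open immersions induce monomorphisms of sheaves. For \(U,W\) open in \(X\in Sm/S\), the sequence
\[0\longrightarrow\Z_S(U\cap W)\longrightarrow\Z_S(U)\oplus\Z_S(W)\longrightarrow\Z_S(U\cup W)\longrightarrow0\]
is exact.
\item \(\DM(S)\) is a tensor triangulated category. On bounded complexes of sums of sheaves \(\Z_S(X)\), its product is the usual product of complexes, with \(\Z_S(X)\otimes\Z_S(Y)=\Z_S(X\times Y)\).
\item The map \(q:S\longrightarrow pt\) induces an adjunction \(q_{\#}:\DM(S)\rightleftharpoons\DM(pt):q^*\) with \(q^*\) monoidal. On complexes as in (2), the functors act termwise by \(q_{\#}\Z_S(X)=\Z_{pt}(X)\) and \(q^*\Z_{pt}(Y)=\Z_S(Y\times_kS)\), and the counit is induced by \(Y\times_kS\longrightarrow Y\).
\end{enumerate}
\end{proposition}
\begin{proof}
See \cite{DF} and, for a general base, \cite[\S\S 5--6]{Y2}. The sequence in (1) comes from the exactness of \v{C}ech complexes (\cite[Lemma 1.2.6]{DF}, \cite[\S 5]{Y2}), as in \cite[Proposition 6.14]{MVW}.
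\end{proof}

\subsection{Motives of pairs}
A \emph{pair} \((X,U)\) consists of \(X\in Sm/S\) and an open subset \(U\). A map of pairs \((Y,W)\longrightarrow(X,U)\) is an \(S\)-morphism \(Y\longrightarrow X\) sending \(W\) into \(U\).

\begin{definition}
The motive \(\Z_S(X,U)\) of a pair is the complex \(\Z_S(U)\longrightarrow\Z_S(X)\), placed in degrees \(-1\) and \(0\).
\end{definition}

This complex is quasi-isomorphic to \(\Z_S(X)/\Z_S(U)\). We have \(\Z_S(X,\emptyset)=\Z_S(X)\) and a natural distinguished triangle
\begin{equation}\label{triangle}
\Z_S(U)\longrightarrow\Z_S(X)\longrightarrow\Z_S(X,U)\longrightarrow\Z_S(U)[1].
\end{equation}
Proposition \ref{basic}(1) says that the \emph{excision} map
\begin{equation}\label{excision}
\Z_S(W,U\cap W)\longrightarrow\Z_S(U\cup W,U)
\end{equation}
is a quasi-isomorphism. Given two pairs \((X,U)\) and \((Y,W)\), the same statement for the open sets \(U\times Y\) and \(X\times W\) shows that the natural map
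\[\kappa:\Z_S(X,U)\otimes\Z_S(Y,W)\longrightarrow\Z_S\big(X\times Y,(U\times Y)\cup(X\times W)\big)\]
is a quasi-isomorphism. We also write \(\kappa\) for its iterates.

\begin{definition}
The product of morphisms \(\alpha_i:\Z_S(X,U_i)\longrightarrow P_i\), \(1\leq i\leq r\), is
\[\alpha_1\boxtimes\cdots\boxtimes\alpha_r=(\alpha_1\otimes\cdots\otimes\alpha_r)\circ\kappa^{-1}\circ\triangle:\Z_S(X,U_1\cup\cdots\cup U_r)\longrightarrow P_1\otimes\cdots\otimes P_r,\]
where \(\triangle:X\longrightarrow X^r\) is the diagonal. The empty product is the structure map \(\Z_S(X)\longrightarrow\Z_S\). Powers are taken with respect to \(\boxtimes\).
\end{definition}

Since \(\kappa\) and \(\triangle\) are natural, products commute with pull-back along any morphism \(Y\longrightarrow X\) which gives maps of pairs \((Y,W_i)\longrightarrow(X,U_i)\). In particular they commute with forgetting supports, which is the case \(Y=X\), \(W_i=\emptyset\).

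\begin{lemma}\label{local}
Let \(f:Y\longrightarrow X\) be a morphism in \(Sm/S\) and \(c:\Z_S(Y)\longrightarrow P\) a morphism in \(\DM(S)\). For \(W\) open in \(X\), put
\[\varphi_W=f\boxtimes c:\Z_S(f^{-1}W)\longrightarrow\Z_S(W)\otimes P.\]
Call \(W\) good if \(\varphi_{W'}\) is invertible for every open \(W'\subseteq W\). If good open sets cover \(X\), then \(\varphi_X\) is invertible.
\end{lemma}
\begin{proof}
The map \(\varphi_W\) is induced by the morphism of schemes \(f^{-1}W\longrightarrow W\times Y\), followed by \(id\otimes c\). If \(W=W_1\cup W_2\), both steps give morphisms of Mayer--Vietoris triangles. So \(\varphi_W\) is invertible when \(\varphi_{W_1}\), \(\varphi_{W_2}\) and \(\varphi_{W_1\cap W_2}\) are. Hence a union of two good open sets is good, and we conclude because \(X\) is quasi-compact.
\end{proof}

\begin{coro}\label{homotopy}
For a pair \((X,U)\) and an \(\A^r\)-bundle \(f:Y\longrightarrow X\), the map \(f:\Z_S(Y,f^{-1}U)\longrightarrow\Z_S(X,U)\) is invertible.
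\end{coro}
\begin{proof}
If \(U=\emptyset\), apply the lemma to the structure map \(c:\Z_S(Y)\longrightarrow\Z_S\). The general case follows by \eqref{triangle}.
\end{proof}

\section{Geometry of quaternionic projective spaces}\label{geometry}
A symplectic bundle is a vector bundle with a nondegenerate alternating form \(m\). In rank two, a basis \((u,v)\) is called symplectic if \(m(u,v)=1\).

\begin{definition}\label{HGr}
For a symplectic bundle \((\sE,m)\) on \(X\), the quaternionic projective bundle \(\pi:HGr_X(\sE)\longrightarrow X\) is the open subscheme of the Grassmannian of rank two subbundles of \(\sE\) on which the restriction of \(m\) to the tautological subbundle \(\sU\) is nondegenerate.
\end{definition}

This construction commutes with base change in \(X\). We give \(\sU^{\vee}\) the form transported along the isomorphism \(\sU\cong\sU^{\vee}\) defined by \(m\). The dual of a symplectic basis of \(\sU\) is then a symplectic basis of \(\sU^{\vee}\).

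Let \(V=\A^{2n+2}_S\) have coordinates \(x_0,\ldots,x_n,y_0,\ldots,y_n\) and the standard form
\[m(u,v)=\sum_{i=0}^n\big(x_i(u)y_i(v)-x_i(v)y_i(u)\big).\]
Put \(H=HP^n_S=HGr_S(V)\). The linear form \(x_i\) restricts to a section \(s_i\) of \(\sU^{\vee}\). Let \(D_i\subseteq H\) be the complement of its zero locus, and set
\[H_j=D_0\cup\cdots\cup D_{j-1}\qquad(0\leq j\leq n+1).\]
A plane on which all the \(x_i\) vanish is isotropic. So the \(D_i\) cover \(H\), and we have a filtration
\[\emptyset=H_0\subseteq H_1\subseteq\cdots\subseteq H_{n+1}=H.\]

\begin{definition}
For \(0\leq j\leq n\), let
\[A_j=\{(u,v)\in V\times V\mid x_j(u)=1,\ x_j(v)=0,\ m(u,v)=1\}.\]
Define \(\xi_i:A_j\longrightarrow\A^2_S\) by \(\xi_i(u,v)=(x_i(u),x_i(v))\).
\end{definition}

\begin{proposition}\label{chart}
\begin{enumerate}
\item The map \(a_j:A_j\longrightarrow D_j\) sending \((u,v)\) to the span of \(u\) and \(v\) is an \(\A^1\)-bundle.
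\item The map \(b_j=(\xi_0,\ldots,\xi_{j-1}):A_j\longrightarrow\A^{2j}_S\) is a trivial \(\A^{4n+1-2j}\)-bundle.
\item The bundle \(a_j^*\sU^{\vee}\) has a symplectic basis in which each \(a_j^*s_i\) has coordinates \(\xi_i\).
\end{enumerate}
\end{proposition}
\begin{proof}
(1) The equation \(m(u,v)=1\) makes \((u,v)\) a basis of a nondegenerate subbundle, and \(x_j(u)=1\), so \(a_j\) is well defined. On \(D_j\) the map \(s_j:\sU\longrightarrow O\) is surjective. Hence \(\sU\) locally has a basis \((u_0,v_0)\) with \(x_j(u_0)=1\) and \(x_j(v_0)=0\). After rescaling \(v_0\) we may assume that \(m(u_0,v_0)=1\). The bases satisfying these three equations are then, after any base change, exactly the \((u_0+\lambda v_0,v_0)\) with \(\lambda\in\A^1\).

(2) Given the first two equations of \(A_j\), the third reads
\[y_j(v)=1-\sum_{i\neq j}\big(x_i(u)y_i(v)-x_i(v)y_i(u)\big).\]
So \(A_j\cong\A^{4n+1}_S\), with coordinates \(y_j(u)\) and \(x_i(u),x_i(v),y_i(u),y_i(v)\) for \(i\neq j\). The map \(b_j\) is the projection onto \(2j\) of these coordinates.

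(3) Take the basis dual to \((u,v)\).
\end{proof}

\section{The \(SL\)-orientation and Euler classes}\label{orientation}
All bundles in this section are symplectic of rank two; in this rank a symplectic form is the same as an \(SL\)-orientation. A \emph{bundle map} \(E'\longrightarrow E\) over \(f:X'\longrightarrow X\) is a map of total spaces given by an isometry \(E'\cong f^*E\). For \(E\) over \(X\in Sm/S\), the Thom space is \(Th_S(E)=\Z_S(E,E\setminus X)\). We abbreviate
\[T=\Z_S(2)[4],\qquad\text{so that}\qquad T^{\otimes i}=\Z_S(2i)[4i].\]

The class \(p_1\) in Theorem \ref{intro} is defined, in \cite[\S 4]{Y1}, from the normalized \(SL\)-orientation of MW-motivic cohomology \cite[Definition 3.3 and Corollary 5.4]{A}. In rank two this orientation consists of Thom classes \(th(E):Th_{pt}(E)\longrightarrow\Z_{pt}(2)[4]\). We use only two of their defining properties. They are compatible with bundle maps, and the class of the standard plane \(\A^2\longrightarrow pt\) is the canonical isomorphism \(t_2:\Z_{pt}(\A^2,\A^2\setminus0)\cong\Z_{pt}(2)[4]\).

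If \(X\in Sm/S\), then \(q_{\#}Th_S(E)=Th_{pt}(E)\). So adjunction gives a morphism \(Th_S(E)\longrightarrow T\), which we still denote by \(th(E)\). By Proposition \ref{basic}(3), the two properties become:
\begin{enumerate}
\item[(T1)] \(th(E)\circ g=th(E')\) for every bundle map \(g:E'\longrightarrow E\) over a morphism in \(Sm/S\).
\item[(T2)] The class \(t=th(\A^2_S):\Z_S(\A^2_S,\A^2_S\setminus0)\longrightarrow T\) is invertible, being equal to \(q^*t_2\).
\end{enumerate}

\begin{definition}\label{euler}
Let \(s\) be a section of \(E\) over \(X\in Sm/S\), and let \(D(s)\) be the complement of its zero locus. The Euler class with support \(e(E,s)\) is the composite
\[\xymatrixcolsep{3pc}\xymatrix{\Z_S(X,D(s))\ar[r]^-{s}&Th_S(E)\ar[r]^-{th(E)}&T.}\]
The Euler class is \(e(E)=e(E,0):\Z_S(X)\longrightarrow T\), and the first Pontryagin class is \(p_1(E)=-e(E)\).
\end{definition}

By naturality of the adjunction, \(p_1(E)\) is adjoint to the corresponding class over \(pt\), so it is the class used in \cite{Y1}. It commutes with pull-back by (T1).

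\begin{lemma}\label{support}
\begin{enumerate}
\item The composite of \(\Z_S(X)\longrightarrow\Z_S(X,D(s))\) with \(e(E,s)\) is \(e(E)\).
\item Let \(f:Y\longrightarrow X\) be a morphism in \(Sm/S\). Suppose that \(f^*E\) has a symplectic basis in which \(f^*s\) has coordinates \(\xi:Y\longrightarrow\A^2_S\). Then \(e(E,s)\circ f=t\circ\xi\) on \(\Z_S(Y,f^{-1}D(s))\).
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The projection \(\Z_S(E)\longrightarrow\Z_S(X)\) is invertible by Corollary \ref{homotopy}. Both \(s\) and the zero section induce its inverse.

(2) We have a bundle map \(g:f^*E\longrightarrow E\), and the basis gives a bundle map \(g':f^*E\longrightarrow\A^2_S\). By (T1), \(th(E)\circ g=th(f^*E)=t\circ g'\). Now compose with the section \(f^*s\).
\end{proof}

\section{Quaternionic projective bundle theorem}\label{proof}
We return to the notation of Section \ref{geometry} and write \(e=e(\sU^{\vee}):\Z_S(H)\longrightarrow T\). For \(0\leq j\leq n+1\), consider
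\[\theta_j=e(\sU^{\vee},s_0)\boxtimes\cdots\boxtimes e(\sU^{\vee},s_{j-1}):\Z_S(H,H_j)\longrightarrow T^{\otimes j}.\]
By Lemma \ref{support}(1), forgetting the support turns \(\theta_j\) into \(e^j\). We keep the same names for the restrictions of these classes to open subsets of \(H\).

\begin{proposition}\label{graded}
For \(0\leq j\leq n\), the map \(\theta_j:\Z_S(H_{j+1},H_j)\longrightarrow T^{\otimes j}\) is invertible.
\end{proposition}
\begin{proof}
By Proposition \ref{chart}(3), the open sets \(a_j^{-1}(H_j)\) and \(b_j^{-1}(\A^{2j}_S\setminus0)\) of \(A_j\) coincide. Call this set \(A_j'\) and consider the square
\[
\xymatrixcolsep{5pc}\xymatrix{
\Z_S(A_j,A_j')\ar[r]^-{a_j}\ar[d]_{b_j}&\Z_S(H_{j+1},H_j)\ar[d]^{\theta_j}\\
\Z_S(\A^{2j}_S,\A^{2j}_S\setminus0)\ar[r]^-{t^{\otimes j}\circ\kappa^{-1}}&T^{\otimes j}.
}
\]
It commutes, because Proposition \ref{chart}(3), Lemma \ref{support}(2) and the naturality of \(\kappa\) give
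\[\theta_j\circ a_j=(t\circ\xi_0)\boxtimes\cdots\boxtimes(t\circ\xi_{j-1})=t^{\otimes j}\circ\kappa^{-1}\circ b_j.\]
(For \(j=0\), both sides are the structure map of \(A_0\).)

The top arrow factors through \(\Z_S(D_j,H_j\cap D_j)\). It is invertible by Proposition \ref{chart}(1), Corollary \ref{homotopy} and excision \eqref{excision}, since \(H_{j+1}=H_j\cup D_j\). The left arrow is invertible by Proposition \ref{chart}(2) and Corollary \ref{homotopy}. The bottom arrow is invertible by (T2). Hence so is \(\theta_j\).
\end{proof}

\begin{theorem}\label{splitting}
The powers of \(p_1(\sU^{\vee})\) give an isomorphism
\[\xymatrixcolsep{5pc}\xymatrix{\Z_S(HP^n_S)\ar[r]^-{p_1(\sU^{\vee})^i}&\oplus_{i=0}^n\Z_S(2i)[4i]}\]
in \(\DM(S)\).
\end{theorem}
\begin{proof}
We show by induction on \(j\leq n+1\) that
\[c_j=(e^i)_{0\leq i<j}:\Z_S(H_j)\longrightarrow\oplus_{0\leq i<j}T^{\otimes i}\]
is invertible. Since \(p_1(\sU^{\vee})^i=(-1)^ie^i\), the case \(j=n+1\) is the theorem.

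For \(j=0\) both sides are zero. Assume the claim for some \(j\leq n\), and consider the triangle
\[\xymatrix{\Z_S(H_j)\ar[r]^-{\iota}&\Z_S(H_{j+1})\ar[r]^-{\rho}&\Z_S(H_{j+1},H_j)\ar[r]&\Z_S(H_j)[1].}\]
Let \(c\) be the map \((e^i)_{0\leq i<j}\) on \(\Z_S(H_{j+1})\). Then \(c\circ\iota=c_j\) is invertible. So the triangle splits, and
\[(c,\rho):\Z_S(H_{j+1})\longrightarrow\big(\oplus_{0\leq i<j}T^{\otimes i}\big)\oplus\Z_S(H_{j+1},H_j)\]
is invertible. As \(e^j=\theta_j\circ\rho\), we have \(c_{j+1}=(id\oplus\theta_j)\circ(c,\rho)\), which is invertible by Proposition \ref{graded}.
\end{proof}

\begin{theorem}\label{main}
For every symplectic bundle \((\sE,m)\) of rank \(2n+2\) on \(X\in Sm/S\), the morphism
\[\xymatrixcolsep{6pc}\xymatrix{\Z_S(HGr_X(\sE))\ar[r]^-{\pi\boxtimes p_1(\sU^{\vee})^i}&\oplus_{i=0}^{n}\Z_S(X)(2i)[4i]}\]
is invertible in \(\DM(S)\). It is compatible with pull-back along every \(g:X'\longrightarrow X\) in \(Sm/S\).
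\end{theorem}
\begin{proof}
The map \(HGr_{X'}(g^*\sE)\longrightarrow HGr_X(\sE)\) covers \(g\) and pulls back \(\sU^{\vee}\) to \(\sU^{\vee}\), together with its form. So the second assertion follows from the naturality of \(p_1\) and \(\boxtimes\).

For the first, we apply Lemma \ref{local} with \(f=\pi\) and \(c=(p_1(\sU^{\vee})^i)_{0\leq i\leq n}\). Let \(W\subseteq X\) be an open set over which \((\sE,m)\) is isometric to the standard bundle. Then \(\pi^{-1}W\cong W\times HP^n_S\), and \(\sU^{\vee}\) is pulled back from the second factor. Thus \(\varphi_W\) is the tensor product of \(id_{\Z_S(W)}\) with the isomorphism of Theorem \ref{splitting}. The same applies to every open subset of \(W\), so \(W\) is good. Such sets cover \(X\), because symplectic bundles are Zariski locally trivial (see \cite[Lemma 2.7]{A}).
\end{proof}

\begin{remark}
The ring structure comes from the same classes. On \(HP^n_S\), the power \(e^{n+1}\) factors through the source of \(\theta_{n+1}\), which is \(\Z_S(H,H)=0\). This recovers the relation \(p_1(\sU^{\vee})^{n+1}=0\) of \cite{PW}.
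\end{remark}

\end{document}
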